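\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\overline{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Nem}{\operatorname{Nem}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\cut}{\operatorname{cut}}

\begin{document}

\title{Movable divisors on $\overline{M}_{0,n}/S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the movable cones of $\M_{0,n}/S_n$ and $\M_{0,n}/S_{n-1}$
for all $n$, showing that the upper bounds found by Rulla are sharp. We
also determine which divisors on $\M_{0,n}/S_n$ have stable base locus
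of codimension at least three. The analogous descriptions fail for
$\M_{0,n}/S_{n-2}$ and in the next codimension.

As an application, we obtain the movable cone and all divisorial
Zariski decompositions for the moduli space of stable hyperelliptic
curves of any genus.
\end{abstract}

\maketitle

\section{Introduction}

The quotient $\M_{0,n}/S_n$ parametrizes stable rational curves with
$n$ unordered points. For $n=2g+2$ it is also, over $\mathbb C$, the
coarse moduli space $\overline H_g$ of stable hyperelliptic curves
(\cite{AL}). Its effective cone is as simple as possible: Keel and
McKernan proved that it is spanned by the boundary divisors
(\cite{KM}). Its nef cone is another matter. The F-conjecture predicted
that nefness could be tested on the one-dimensional boundary strata,
but Alexeev has disproved this for $\M_{0,n}$ (\cite{Ale}), and by
\cite{FM} the symmetric version fails as well.

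Between these two cones lies the \textit{movable cone}, the closed cone
spanned by the linear systems without fixed components. Rulla studied
it for the spaces $X_{n,m}=\M_{0,n}/S_{n-m}$ in \cite{Rul}. A movable
class restricts to a pseudoeffective class on every prime divisor, and
he called classes with this property \textit{nem}. He computed the nem
cone for $m=0,1$, which bounds the movable cone from above. To decide
whether the bound is attained one has to construct sections. As far as
we know, this had been done only for small $n$; see Moon's complete
descriptions of $X_{6,0}$ and $X_{7,0}$ in \cite{Moon6,Moon7}.

Our main result, Theorem \ref{movable}, says that the movable cone
equals the nem cone for $m=0,1$ and all $n$. For $m=0$ the answer is
especially short. If $b_k=b_{n-k}$ is the coefficient of a boundary
divisor with $k$ points on one side, then the class is movable exactly
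when
\[
\frac{b_2}{\binom22}\ \geq\ \frac{b_3}{\binom32}\ \geq\ \cdots\ \geq\
\frac{b_{n-2}}{\binom{n-2}2}\ \geq\ 0.
\]
Thus the movable cone of $\overline H_g$ has $2^{g-1}$ extremal rays.
Theorem \ref{codimtwo} goes one codimension further: it gives explicit
inequalities which hold exactly when the stable base locus of a divisor
on $X_{n,0}$ has codimension at least three.

In all of these cases the only obstruction is a boundary stratum on
which the divisor fails to be pseudoeffective. In Section
\ref{further} we show that this principle stops exactly there. The nem
cone of $X_{n,m}$ is strictly larger than the movable cone whenever
$m\geq2$ and $n\geq9$. Similarly, for even $n\geq16$ there is a divisor
on $X_{n,0}$ which is effective on every stratum of codimension at most
three, but has one of these strata in its stable base locus. In the
same section we give a closed formula for divisorial Zariski
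decompositions on $X_{n,0}$.

\textit{Remark.} The necessity of the inequalities in Theorem
\ref{movable} is due to Rulla, and Lemma \ref{gamma lemma} is a form of
his computation of the effective cone of $X_{n,2}$. We include a proof.
The description of boundary expressions by weighted graphs is taken
from Fedorchuk \cite{Fed14}. Averaged boundary relations were used by
Farkas--Gibney \cite{FG} and Gibney \cite{Gib}, and Fedorchuk
\cite{Fed20} lifts effective boundary expressions from fewer marked
points in his work on the symmetric F-conjecture. Proposition
\ref{avoid} is a lifting statement for divisors which need not be
F-nef.

\section{Invariant divisors and their restrictions to strata}

We work over an algebraically closed field of any characteristic, with
$n\geq5$. Divisors have rational coefficients. On $\M_{0,n}$, numerical
and $\Q$-linear equivalence agree, and the boundary divisors
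$\Delta_I=\Delta_{I^c}$ span the Picard group (\cite{Keel}). The
boundary has simple normal crossings. A \textit{stratum} of codimension
$c$ is a nonempty intersection of $c$ distinct boundary divisors; for
$c=0$ it is the whole space.

Write $\B(D)$ for the stable base locus of $D$. Stable base loci and
pseudoeffectivity are compatible with pullback by finite quotient maps.
We therefore identify classes on $X_{n,m}$ with $S_{n-m}$-invariant
classes on $\M_{0,n}$, and do all calculations there.

\begin{definition} We consider three kinds of cones in $N^1(X_{n,m})$.
\begin{enumerate}
\item $\Mov^c$ is the closed cone spanned by the divisors $D$ with
$\operatorname{codim}\B(D)>c$. The movable cone is $\Mov=\Mov^1$.
\item $\Nem$ consists of the pseudoeffective classes whose restriction
to every prime divisor is pseudoeffective.
\item $\Str^c$ consists of the classes whose restriction to every
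stratum of codimension at most $c$ is pseudoeffective.
\end{enumerate}
\end{definition}

It is immediate that
\begin{equation}\label{inclusions}
\Mov\subseteq\Nem\subseteq\Str^1,\qquad \Mov^c\subseteq\Str^c.
\end{equation}

\subsection{Notation for divisors}

Let $N=\{1,\ldots,n\}$. Given a function $h$ on subsets of $N$ with
$h(I)=h(I^c)$ and $h(\emptyset)=0$, put
\[
D_h=\sum h(I)\Delta_I-\sum_{i\in N}h(\{i\})\psi_i,
\]
where each boundary divisor occurs once in the first sum. We use two
standard facts (see \cite{Keel,Fed14}).

First, $\psi_i+\psi_j$ is equivalent to the sum of the boundary
divisors separating $i$ from $j$. So for any numbers $y_{ij}=y_{ji}$,
\begin{equation}\label{cut}
D_{\cut_y}\equiv0,\qquad\mbox{where }
\cut_y(I)=\sum_{i\in I,\ j\notin I}y_{ij}.
\end{equation}

Second, a stratum is a product $\prod_v\M_{0,r_v}$ over the components
$v$ of its general curve. The $r_v$ special points on $v$ determine a
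partition $P$ of $N$ into $r_v$ parts. The restriction of $D_h$ to the
stratum is the sum of the pullbacks of the classes $D_{h_P}$ on the
factors, where $h_P$ is the restriction of $h$ to unions of parts of
$P$. In particular, the degree of $D_h$ on the F-curve with parts
$A_1,\ldots,A_4$ is
\begin{equation}\label{Fdegree}
h(A_1\cup A_2)+h(A_1\cup A_3)+h(A_2\cup A_3)-\sum_{i=1}^4h(A_i).
\end{equation}

Every class on $X_{n,1}$ can be written as
\[
D(b)=\sum_{\substack{I\subset\{1,\ldots,n-1\}\\ 2\leq|I|\leq n-2}}
b_{|I|}\Delta_I,
\]
and the classes on $X_{n,0}$ are obtained by taking $b_k=b_{n-k}$. We
set $b_0=b_1=b_{n-1}=b_n=0$.

\begin{definition} Write $\rho_k=b_k/\binom k2$ for $2\leq k\leq n$.
For $k\geq1$, $0<a<j$ and $k+j\leq n-1$, write
\[
\gamma(k,j,a)=j\,b_{k+a}-(j-a)\,b_k-a\,b_{k+j}+\frac{a(j-a)}{j-1}\,b_j.
\]
\end{definition}

Since $\gamma(1,j,j-1)=(j+1)b_j-(j-1)b_{j+1}$, the inequalities
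$\gamma(1,j,j-1)\geq0$ for $2\leq j\leq n-2$ are together equivalent to
\begin{equation}\label{monotone}
\rho_2\geq\rho_3\geq\cdots\geq\rho_{n-2}\geq0.
\end{equation}

\subsection{Inequalities for effective divisors}

Let $J$ be a set of $j\geq2$ markings, and consider $\M_{0,j+2}$ with
markings $J\cup\{p,q\}$. Let $h$ be invariant under permutations of
$J$, with $h(\{i\})=0$ for $i\in J$. For $S\subseteq J$ with $|S|=s$,
write $\beta_s=h(S)$ and $u_s=h(S\cup\{p\})$. For $0\leq a\leq j$ put
\[
\gamma_a(h)=j\,u_a-(j-a)\,u_0-a\,u_j+\frac{a(j-a)}{j-1}\,\beta_j.
\]

\begin{lemma}\label{gamma lemma} The number $\gamma_a(h)$ depends only
on the class $D_h$. It is nonnegative if $D_h$ is pseudoeffective.
\end{lemma}

\begin{proof} We have $\gamma_0=\gamma_j=0$, so assume $0<a<j$. We use
induction on $j$. If $j=2$, then $\gamma_1(h)$ is the degree of $D_h$
on $\M_{0,4}$.

Let $j\geq3$ and fix $i\in J$. Let $h'$ and $h''$ give the restrictions
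of $D_h$ to $\Delta_{\{q,i\}}$ and $\Delta_{\{p,i\}}$, both of which
are copies of $\M_{0,j+1}$. Their sequences $u$ are
$(u_0,\ldots,u_{j-1})$ and $(u_1,\ldots,u_j)$, and their sequences
$\beta$ are both $(\beta_0,\ldots,\beta_{j-1})$. Let $F$ be the F-curve
with parts $\{p\}$, $J\setminus\{i\}$, $\{i\}$, $\{q\}$. Then
\[
D_h\cdot F=u_1+u_{j-1}-u_0-u_j+\beta_j-\beta_{j-1},
\]
and comparing coefficients gives
\begin{equation}\label{recursion}
(j-1)\gamma_a(h)=(j-a)\gamma_a(h')+a\,\gamma_{a-1}(h'')
+a(j-a)\,D_h\cdot F.
\end{equation}
The first statement follows.

By averaging, an invariant pseudoeffective class is a limit of classes
of invariant effective divisors. So it suffices to prove the second
statement for an invariant effective divisor $E$, and we may treat its
boundary part and its remaining part separately.

If $E$ is supported on the boundary, take $h$ to be its coefficient
function. Then $u_0=u_j=0$ and $u_a,\beta_j\geq0$, so
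$\gamma_a(h)\geq0$. If $E$ has no boundary component, its restrictions
to $\Delta_{\{q,i\}}$ and $\Delta_{\{p,i\}}$ are effective. Also
$E\cdot F\geq0$, because curves of class $F$ cover
$\Delta_{J\setminus\{i\}}$. Hence all three terms on the right of
(\ref{recursion}) are nonnegative.
\end{proof}

\begin{corollary}\label{necessary} If $D(b)\in\Str^1$, then
$\gamma(k,j,a)\geq0$ whenever $k=1$ or $k+j=n-1$. In particular
(\ref{monotone}) holds. If $D(b)\in\Str^2$, then all the
$\gamma(k,j,a)$ are nonnegative.
\end{corollary}

\begin{proof} Write $N=K\sqcup J\sqcup L$ with $|K|=k$, $|J|=j$ and
$n\in L$. Intersect those of $\Delta_K$, $\Delta_L$ for which the
indexing set has at least two elements. The resulting stratum has
codimension at most two, and at most one if $k=1$ or $k+j=n-1$. It has
a factor $\M_{0,j+2}$ on which $D(b)$ is given by $u_s=b_{k+s}$ and
$\beta_s=b_s$. A pseudoeffective class on a product restricts to a
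pseudoeffective class on each factor, so Lemma \ref{gamma lemma}
applies.
\end{proof}

Applying (\ref{monotone}) to $\pm D(b)$ shows that $D(b)\equiv0$ only
for $b=0$. So the coefficients $b_k$ are determined by the class.

\section{Boundary expressions which avoid a given stratum}

In this section either $D=D(b)$ is a divisor on $X_{n,0}$ and $V=N$, or
it is a divisor on $X_{n,1}$ and $V=N\setminus\{n\}$. Write $b(I)$ for
the coefficient of $\Delta_I$, with $b(I)=0$ if $I$ or $I^c$ has at
most one element. In both cases $b(I)=b_{|I|}$ for all $I\subseteq V$.

Let $G_1,\ldots,G_r$ be a partition of $N$ into $r=2$ or $r=3$ nonempty
parts, such that $V$ is a union of parts. Write $n_\alpha=|G_\alpha|$.

\begin{proposition}\label{avoid} Suppose that (\ref{monotone}) holds.
If $r=3$, suppose also that $\gamma(n_\alpha,n_\beta,a)\geq0$ for any
two distinct parts $G_\alpha,G_\beta\subseteq V$ and all
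$0<a<n_\beta$. Then
\[
D\equiv\sum c(I)\Delta_I,
\]
where $c(I)\geq0$ for all $I$ and $c(G_\alpha)=0$ for all $\alpha$.
\end{proposition}

\begin{proof} In Definition \ref{Qdef} below we choose a quadratic
function $Q$ on subsets of $N$. Lemma \ref{relation} shows that
$\sum Q(I)\Delta_I\equiv0$ and that $Q(G_\alpha)=b(G_\alpha)$. We take
$c=b-Q$.

Every boundary divisor is indexed by a subset of $V$, so it remains to
prove that $Q(I)\leq b_{|I|}$ for $I\subseteq V$. Say that $I$
\textit{splits} a part if it contains some but not all of its elements.
Lemma \ref{convex} reduces the inequality to the sets which split at
most one part, and Lemma \ref{onesplit} proves it for these.
\end{proof}

\begin{definition}\label{Qdef} Put $t_\alpha=b(G_\alpha)$. If $r=2$,
let $y_{12}=y_{21}=t_1=t_2$. If $r=3$, let
$y_{\alpha\beta}=\frac12(t_\alpha+t_\beta-t_\delta)$ for
$\{\alpha,\beta,\delta\}=\{1,2,3\}$. For distinct $i\in G_\alpha$ and
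$i'\in G_\beta$, put
\[
z_{ii'}=\left\{\begin{array}{ll}
t_\alpha/\binom{n_\alpha}2 & \mbox{if $\alpha=\beta$,}\\[3pt]
-2y_{\alpha\beta}/(n_\alpha n_\beta) & \mbox{if $\alpha\neq\beta$,}
\end{array}\right.
\qquad Q(I)=\sum_{\{i,i'\}\subseteq I}z_{ii'}.
\]
\end{definition}

\begin{lemma}\label{relation} We have $Q(I)=Q(I^c)$ and
$\sum Q(I)\Delta_I\equiv0$. If $I$ is a union of parts, then
$Q(I)=b(I)$.
\end{lemma}

\begin{proof} By construction
$\sum_{\beta\neq\alpha}y_{\alpha\beta}=t_\alpha$. For $i\in G_\alpha$
it follows that
\[
\sum_{i'\neq i}z_{ii'}
=\frac{2t_\alpha}{n_\alpha}-\frac{2t_\alpha}{n_\alpha}=0.
\]
This includes the case $n_\alpha=1$, where $t_\alpha=0$. Summing over
$i\in I$ gives $Q(I)=-\frac12\cut_z(I)$. Since $Q$ vanishes on
singletons, the first statement follows from (\ref{cut}).

Clearly $Q(G_\alpha)=t_\alpha$. As $r\leq3$, every union of parts other
than $\emptyset$ and $N$ is a part or the complement of one.
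\end{proof}

\begin{lemma}\label{convex} Assume (\ref{monotone}). Among the subsets
of $V$ of a given size, the maximum of $Q$ is attained at a set which
splits at most one part.
\end{lemma}

\begin{proof} Choose a maximizing set $I$ which splits as few parts as
possible, and suppose that it splits $G_1$ and $G_2$. Then both lie in
$V$, and $n_1,n_2\geq2$. The weights $z$ inside these parts are
$\rho_{n_1}$ and $\rho_{n_2}$. Let $w$ be the weight between them, and
write $\rho=\rho_{n_1+n_2}$. By Lemma \ref{relation} and
(\ref{monotone}),
\begin{eqnarray*}
n_1n_2\,w & = & b_{n_1+n_2}-b_{n_1}-b_{n_2}\\
& \leq & \rho\left(\binom{n_1+n_2}2-\binom{n_1}2-\binom{n_2}2\right)
\ =\ n_1n_2\,\rho.
\end{eqnarray*}
Hence $\rho_{n_1}+\rho_{n_2}-2w\geq0$.

Now $Q(I)$ is a quadratic polynomial in the numbers
$a_\alpha=|I\cap G_\alpha|$. Its second derivative along the line
$(a_1+s,a_2-s)$ is $\rho_{n_1}+\rho_{n_2}-2w$, so it is convex there.
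We may therefore move to one end of the segment allowed by
$0\leq a_\alpha\leq n_\alpha$ without decreasing $Q$. This gives a
subset of $V$ of the same size which splits fewer parts, a
contradiction.
\end{proof}

\begin{lemma}\label{onesplit} Under the hypotheses of Proposition
\ref{avoid}, we have $Q(I)\leq b(I)$ for every $I\subseteq V$ which
splits at most one part.
\end{lemma}

\begin{proof} By Lemma \ref{relation} we may assume that $I$ splits
exactly one part $G$. Write $j=|G|$, $a=|I\cap G|$ and
$k=|I\setminus G|$.

\textit{Case 1: $k=0$.} Then $Q(I)=\rho_j\binom a2\leq b_a$ by
(\ref{monotone}).

\textit{Case 2: $k+j=n$.} Then $I^c\subset G$, and we apply Case 1 to
$I^c$.

\textit{Case 3: $k\geq1$ and $k+j\leq n-1$.} Then $r=3$, and
$I\setminus G$ is a single part. As a function of $a$, the number
$Q(I)$ is a quadratic polynomial in which $a^2$ has coefficient
$\rho_j/2$. It takes the values $b_k$ at $a=0$ and $b_{k+j}$ at $a=j$.
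Thus
\[
Q(I)=\frac{(j-a)b_k+a\,b_{k+j}}{j}-\frac{a(j-a)}{j(j-1)}\,b_j,
\]
and $b(I)-Q(I)=\gamma(k,j,a)/j\geq0$.
\end{proof}

\section{The cones $\Mov$ and $\Mov^2$}

\begin{theorem}\label{movable} For $m=0,1$ we have
$\Mov(X_{n,m})=\Nem(X_{n,m})=\Str^1(X_{n,m})$. Explicitly:
\begin{enumerate}
\item A class $D(b)$ on $X_{n,0}$ is in the movable cone if and only if
(\ref{monotone}) holds.
\item A class $D(b)$ on $X_{n,1}$ is in the movable cone if and only if
(\ref{monotone}) holds and $\gamma(k,j,a)\geq0$ whenever $k+j=n-1$.
\end{enumerate}
Every rational class in either cone has a multiple whose linear system
is nonempty and has no fixed component.
\end{theorem}

\begin{proof} The inequalities define a rational polyhedral cone, which
contains $\Str^1$ by Corollary \ref{necessary}. By (\ref{inclusions}),
it suffices to show that $\operatorname{codim}\B(D)\geq2$ for every
rational $D=D(b)$ satisfying them.

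All the $b_k$ are nonnegative, so $\B(D)$ lies in the boundary. Fix a
boundary divisor $\Delta_I$, with $n\notin I$. In case (1) apply
Proposition \ref{avoid} to the two parts $I$, $I^c$. In case (2) apply
it to the three parts $I$, $V\setminus I$, $\{n\}$. Either way, $D$ is
equivalent to an effective divisor not containing $\Delta_I$.
\end{proof}

\begin{theorem}\label{codimtwo} We have
$\Mov^2(X_{n,0})=\Str^2(X_{n,0})$. A divisor $D(b)$ on $X_{n,0}$ has
stable base locus of codimension at least three if and only if all the
$\gamma(k,j,a)$ are nonnegative.
\end{theorem}

\begin{proof} By (\ref{inclusions}) and Corollary \ref{necessary}, we
only need to prove that the inequalities are sufficient. They include
(\ref{monotone}), so $D=D(b)$ is an effective boundary divisor.

Let $W$ be the intersection of the supports of all effective boundary
divisors equivalent to $D$. It is a union of strata and contains
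$\B(D)$. A stratum of codimension two has the form
$\Delta_{G_1}\cap\Delta_{G_3}$ for a partition of $N$ into three
nonempty parts, and it lies in no other boundary divisor. By
Proposition \ref{avoid} it is not contained in $W$. Every stratum of
smaller codimension contains one of codimension two, so
$\operatorname{codim}W\geq3$.
\end{proof}

Write $f=\lfloor n/2\rfloor$. On $X_{n,0}$ we may use
$b_2,\ldots,b_f$ as coordinates, and (\ref{monotone}) becomes
$b_2\geq0$ together with
\begin{equation}\label{cube}
\frac{n-k-2}{n-k}\,b_k\ \leq\ b_{k+1}\ \leq\ \frac{k+1}{k-1}\,b_k
\qquad(2\leq k<f).
\end{equation}

\begin{corollary} The cone $\Mov(X_{n,0})$ has $2^{f-2}$ extremal rays,
obtained by making one of the two inequalities (\ref{cube}) an equality
for each $k$. In particular, for $g\geq2$ the movable cone of
$\overline H_g$ over $\mathbb C$ has $2^{g-1}$ extremal rays.
\end{corollary}

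\begin{proof} A nonzero solution has $b_2,\ldots,b_f>0$, so for each
$k$ at most one of the two inequalities is an equality. An extremal ray
requires $f-2$ independent equalities. Conversely, any choice of one
equality for each $k$ determines a ray in the cone.
\end{proof}

\subsection{Example: $n=9$} In the coordinates $(b_2,b_3,b_4)$, the
four extremal rays of the movable cone are spanned by
\[
(1,3,6),\qquad(1,3,2),\qquad(7,5,10),\qquad(21,15,10).
\]
Consider $D=(7,5,10)$. To remove $\Delta_{\{1,2\}}$ from its support,
we use the parts $\{1,2\}$ and $\{3,\ldots,9\}$, and subtract the
relation
\[
Q=7\binom{a_1}2+\frac13\binom{a_2}2-a_1a_2.
\]
The maxima of $Q$ on sets of size $2,3,4$ are $7,5,\frac{10}3$, so the
result is effective. On the other hand $\gamma(2,3,1)=-4$. Thus $\B(D)$
has codimension exactly two.

\section{Further results}\label{further}

\subsection{Divisorial Zariski decompositions}

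By \cite{KM}, the pseudoeffective classes on $X_{n,0}$ are the $D(b)$
with all $b_k\geq0$. For $2\leq j,k\leq f$ put
\[
c_{jk}=\left\{\begin{array}{ll}
\displaystyle\frac{k(k-1)}{j(j-1)} & \mbox{if $j\leq k$,}\\[10pt]
\displaystyle\frac{(n-k)(n-k-1)}{(n-j)(n-j-1)} & \mbox{if $j\geq k$.}
\end{array}\right.
\]

\begin{proposition} Let $D=D(b)$ be an effective divisor on $X_{n,0}$,
and put $p_k=p_{n-k}=\min_{2\leq j\leq f}c_{jk}b_j$ for
$2\leq k\leq f$. For all sufficiently divisible $\ell$, the fixed part
of $|\ell D|$ on $\M_{0,n}$ is $\ell\,D(b-p)$.
\end{proposition}

\begin{proof} For each $j$, the vector $(c_{jk})_k$ satisfies
(\ref{cube}). The solutions of (\ref{cube}) are closed under
coordinatewise minimum, so $p$ is a solution too. Also $p\leq b$,
because $c_{kk}=1$. By Theorem \ref{movable}, $|\ell D(p)|$ has no
fixed component, so the fixed part of $|\ell D|$ is at most
$\ell\,D(b-p)$.

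The fixed part is $S_n$-invariant, so the moving part has class
$\ell D(b')$ for some symmetric $b'$ with $p\leq b'\leq b$. This class
is movable, and so $b'$ satisfies (\ref{cube}). Multiplying consecutive
inequalities gives $b'_k\leq c_{jk}b'_j\leq c_{jk}b_j$ for all $j$ and
$k$. Hence $b'=p$.
\end{proof}

\subsection{Restrictions to strata do not always detect the base locus}

We now show that Theorems \ref{movable} and \ref{codimtwo} cannot be
extended to larger $m$ or to the next codimension. Payne \cite{Pay}
found a related phenomenon for toric varieties.

\begin{theorem}\label{sharp}\mbox{}
\begin{enumerate}
\item If $m\geq2$ and $n\geq9$, then
$\Mov(X_{n,m})\neq\Nem(X_{n,m})$.
\item If $n\geq16$ is even, then
$\Mov^3(X_{n,0})\neq\Str^3(X_{n,0})$.
\end{enumerate}
\end{theorem}

Both statements come from a single divisor. For $\nu\geq2$, let
$E_\nu=D_h$ be the symmetric divisor on $\M_{0,2\nu}$ with
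$h(I)=\eta_{|I|}$ for $0<|I|<2\nu$, where
\[
\eta_k=\left\{\begin{array}{ll}
-1-\frac12\min\{k,2\nu-k\} & \mbox{if $k\neq\nu$,}\\[3pt]
-\frac12\nu & \mbox{if $k=\nu$.}
\end{array}\right.
\]
Note that
\begin{equation}\label{steps}
\eta_1=-\tfrac32,\qquad\eta_{k+1}\geq\eta_k-\tfrac12
\quad(1\leq k\leq2\nu-2).
\end{equation}

\begin{lemma}\label{effective} Let $P$ be a partition of the $2\nu$
markings into at least three parts, at most three of which have more
than one element. Then $D_{h_P}$ is equivalent to an effective boundary
divisor.
\end{lemma}

\begin{proof} Choose three parts $A_1,A_2,A_3$ so that all the other
parts are singletons. Let $T$ be the set of these other parts, and
$d=|T|$. Put weight $\frac12$ on each pair consisting of some $A_i$ and
an element of $T$, and let $h'$ be $h_P$ plus the resulting cut
function. For $S\subseteq T$ with $|S|=s\geq1$, (\ref{steps}) gives
\[
h'(S)=\eta_s+\tfrac32s\geq s-1,\qquad
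h'(A_i\cup S)=\eta_{|A_i|+s}+\tfrac12(d+s)\geq h'(A_i),
\]
and $h'(S)=0$ if $s=1$.

Now choose weights on the three pairs $\{A_i,A_{i'}\}$ whose cut
function takes the value $h'(A_i)$ at each $A_i$, and subtract this cut
function from $h'$. Every boundary divisor has a side containing at
most one of the $A_i$. So the resulting function is nonnegative, and it
vanishes on each part of $P$. By (\ref{cut}) it represents the same
class as $h_P$.
\end{proof}

Next we find a linear inequality which movable divisors satisfy. Let
$Y$ be the moduli space with markings $\{p,q\}\sqcup J\sqcup J'$, where
$j=|J|$ and $j'=|J'|$ are at least two. Consider the divisor
\[
Z=\Delta_{J\cup\{p\}}\cong\M_{0,j+2}\times\M_{0,j'+2}.
\]
Let $\Gamma,\Gamma'\subset Z$ be the curves obtained by moving the node
along the first, resp.\ the second, component of a general curve in
$Z$. Let $F$ be the F-curve with parts $\{p\}$, $J$, $J'$, $\{q\}$.

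\begin{lemma}\label{obstruction} If $D$ is a divisor on $Y$ with
$Z\not\subseteq\B(D)$, then $D\cdot(F+\Gamma+\Gamma')\geq0$.
\end{lemma}

\begin{proof} After scaling, $D$ has a section $\sigma$ which does not
vanish identically on $Z$. Let $e$ be its multiplicity along
\[
W=\Delta_J\cap\Delta_{J'}\cong
\M_{0,j+1}\times\M_{0,4}\times\M_{0,j'+1}.
\]
The leading term of $\sigma$ is a nonzero section of
$\operatorname{Sym}^eN^\vee_{W/Y}\otimes\mathcal O(D)$ on $W$. Curves
of class $F$ cover $W$, and on them
$N^\vee_{W/Y}\cong\mathcal O(1)^{\oplus2}$, because
$\Delta_J\cdot F=\Delta_{J'}\cdot F=-1$. Hence $e+D\cdot F\geq0$.

The surfaces $\Gamma\times\Gamma'\cong\bP^1\times\bP^1$ sweep out a
dense subset of $Z$, so $\sigma$ is nonzero on a general one. This
surface meets $W$, at the point where the node reaches $p$ on the first
component and $q$ on the second. The restriction of $\sigma$ has
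multiplicity at least $e$ there. Its bidegree is
$(D\cdot\Gamma,D\cdot\Gamma')$, so
$e\leq D\cdot\Gamma+D\cdot\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}] Take $j=3$, $j'\geq4$ and
$\nu>j+j'$. Embed $Y$ in $\M_{0,2\nu}$ by attaching fixed tails at $p$
and $q$, carrying sets of markings $K$ and $L$ of sizes $\nu-j$ and
$\nu-j'$. By (\ref{Fdegree}),
\begin{eqnarray*}
E_\nu\cdot F & = & \eta_\nu+\eta_{\nu+j'-3}+\eta_{j'+3}
-(\eta_{\nu-3}+\eta_3+\eta_{j'}+\eta_{\nu-j'})\\
& = & (-\nu-5)-(-\nu-4)\ =\ -1.
\end{eqnarray*}
On $\Gamma\subset\M_{0,j+2}$, the moving point meets each of the other
$j+1$ points once. Its $\psi$ class has degree $j-1$, and the other
$\psi$ classes have degree one. Thus
\[
E_\nu\cdot\Gamma
=j\eta_{\nu-1}+\eta_j-(j-1)\eta_\nu-\eta_{\nu-j}-j\eta_1=0.
\]
The same calculation with $j'$ in place of $j$ gives
$E_\nu\cdot\Gamma'=0$. Therefore
\begin{equation}\label{negative}
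E_\nu\cdot(F+\Gamma+\Gamma')=-1.
\end{equation}

For (1), take $j'=n-5$ and $\nu=n-1$, so that $Y=\M_{0,n}$. The class
$D=E_\nu|_Y$ is invariant under the permutations of $J\cup J'$, and so
defines a class on $X_{n,m}$ for every $m\geq2$. By Lemma
\ref{effective} it is equivalent to an effective boundary divisor, so
it is effective on every prime divisor outside the boundary. By the
same lemma it is effective on both factors of each boundary divisor.
Hence $D$ is nem. But the inequality of Lemma \ref{obstruction} holds
on the whole closed cone $\Mov$, so $D\notin\Mov$ by (\ref{negative}).

For (2), take $j'=4$ and $\nu=n/2\geq8$. Lemma \ref{effective} applies
to every factor of every stratum of codimension at most three, so
$E_\nu\in\Str^3$. Now let $D$ be any divisor with
$\operatorname{codim}\B(D)>3$. Then $\B(D)$ does not contain
$\Delta_K\cap\Delta_{K\cup J}\cap\Delta_L$. For a general choice of the
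tails we thus have $Z\not\subseteq\B(D|_Y)$, and Lemma
\ref{obstruction} gives $D\cdot(F+\Gamma+\Gamma')\geq0$. This
inequality passes to $\Mov^3$, so $E_\nu\notin\Mov^3$ by
(\ref{negative}).
\end{proof}

\section*{Concluding remarks}

We have not determined $\Mov(X_{n,2})$ or $\Mov^3(X_{n,0})$. Theorem
\ref{sharp} shows that in general their descriptions must include
inequalities, such as the one in Lemma \ref{obstruction}, which do not
come from restricting to a single stratum of the relevant codimension.
It does not rule out that boundary expressions still supply all the
sections needed, as they do in Theorems \ref{movable} and
\ref{codimtwo}.

\begin{question} Let $D$ be a divisor in the movable cone of $X_{n,2}$.
Is each $\Delta_I$ avoided by some effective boundary divisor
equivalent to $D$ on $\M_{0,n}$?
\end{question}

A positive answer would imply that $\Mov(X_{n,2})$ is rational
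polyhedral.

\begin{thebibliography}{MMMMM}

\bibitem[Ale26]{Ale} Alexeev, V. ``The F-conjecture is false.''
arXiv:2612.44920.

\bibitem[AL02]{AL} Avritzer, D. and H. Lange. ``The moduli spaces of
hyperelliptic curves and binary forms.'' Math. Z. \textbf{242} (2002).

\bibitem[FG03]{FG} Farkas, G. and A. Gibney. ``The Mori cones of moduli
spaces of pointed curves of small genus.'' Trans. Amer. Math. Soc.
\textbf{355} (2003).

\bibitem[Fed14]{Fed14} Fedorchuk, M. ``Semiampleness criteria for
divisors on $\M_{0,n}$ and on $\M_g$.'' arXiv:1407.7839.

\bibitem[Fed20]{Fed20} Fedorchuk, M. ``Symmetric F-conjecture holds for
$g\leq35$.'' Preprint, 2020.

\bibitem[FM25]{FM} Fedorchuk, M. and A. Mellit. ``Symmetric and
non-symmetric F-conjectures are equivalent.'' Preprint, 2025.

\bibitem[Gib09]{Gib} Gibney, A. ``Numerical criteria for divisors on
$\M_g$ to be ample.'' Compos. Math. \textbf{145} (2009).

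\bibitem[Kee92]{Keel} Keel, S. ``Intersection theory of moduli space of
stable $n$-pointed curves of genus zero.'' Trans. Amer. Math. Soc.
\textbf{330} (1992).

\bibitem[KM13]{KM} Keel, S. and J. McKernan. ``Contractible extremal
rays on $\M_{0,n}$.'' Handbook of Moduli, Vol. II, International Press,
2013.

\bibitem[Moo15]{Moon6} Moon, H.-B. ``Mori's program for $\M_{0,6}$ with
symmetric divisors.'' Math. Nachr. \textbf{288} (2015).

\bibitem[Moo17]{Moon7} Moon, H.-B. ``Mori's program for $\M_{0,7}$ with
symmetric divisors.'' Canad. J. Math. \textbf{69} (2017).

\bibitem[Pay06]{Pay} Payne, S. ``Stable base loci, movable curves, and
small modifications, for toric varieties.'' Math. Z. \textbf{253}
(2006).

\bibitem[Rul06]{Rul} Rulla, W. ``Effective cones of quotients of moduli
spaces of stable $n$-pointed curves of genus zero.'' Trans. Amer. Math.
Soc. \textbf{358} (2006).

\end{thebibliography}
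\end{document}
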